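\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oo}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Achinger's characterization of toric varieties]
{An elementary proof of Achinger's characterization of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achinger proved that a connected projective scheme over an algebraically
closed field of positive characteristic is a smooth toric variety exactly when
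the Frobenius push-forward of each invertible sheaf is a direct sum of
invertible sheaves. We give a short elementary proof, which needs no
information about the Picard group and no finite generation of the Cox ring.
The argument also extends the theorem to proper schemes.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, and write $F$
for the absolute Frobenius morphism. Thomsen \cite{Thomsen} and B\o gvad
\cite{Bogvad} showed that on a smooth toric variety, $F_*$ takes invertible
sheaves to direct sums of invertible sheaves. Achinger found that the converse
holds for projective schemes. The purpose of this note is to give a simpler
proof of his theorem.

\begin{theorem}[{\cite[Theorem 1]{Achinger}}]\label{thm-main}
A connected projective $k$-scheme $X$ is a smooth toric variety if and only if
it has the following property:
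\begin{itemize}
\item[(S)] $F_*L$ is a direct sum of invertible sheaves whenever $L$ is an
invertible sheaf on $X$.
\end{itemize}
\end{theorem}

The ``only if'' direction is a known computation with characters, which we
recall as Theorem \ref{thm-only-if}. For the ``if'' direction (Theorem
\ref{thm-if}) we keep Achinger's idea of turning (S), by the projection
formula, into a statement about the Cox ring. He applies Kunz's regularity
criterion to such a ring, and most of his proof is spent on reaching a finitely
generated algebra graded by a lattice and on returning from it to $X$. This
involves the ordinarity of the Picard variety of a Frobenius split variety, a
Riemann--Roch argument excluding $p$-torsion in $\Pic X$, the finite generation
of the N\'eron--Severi group, an \'etale cover killing the remaining torsion, a
criterion of K\k{e}dzierski and Wi\'sniewski \cite{KW} transported to
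characteristic $p$, and the simple connectedness of separably rationally
connected varieties. Yoshikawa's analogue in characteristic zero
\cite{Yoshikawa} also starts by proving that the Picard group is free and the
Cox ring is finitely generated.

We use none of these steps. We form the Cox ring over the whole of $\Pic X$,
whatever this group may be, and take a minimal set of generators, possibly
infinite. Property (S) gives an inclusion of colon ideals, and a short
induction deduces from it that the generators satisfy no relation. This
induction is a version of Lech's lemmas on independent elements \cite{Lech}, as
used by Kunz \cite{Kunz} to prove his criterion. Our observation is that it
requires no finiteness and is not disturbed by torsion in the grading group.
Once the Cox ring is a polynomial ring, $X$ is embedded in projective space by
monomials, and so it is the closure of a torus.

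Projectivity enters only in this last step. In Section \ref{sec-end}, which is
not needed for Theorem \ref{thm-main}, we replace that step and obtain the
theorem for proper schemes, as anticipated in the introduction to
\cite{Achinger}.

\section{Proof of the ``only if'' direction}

By a toric variety we mean a normal variety containing a torus $T$ as a dense
open subset, such that the action of $T$ on itself extends to the whole
variety. We use the description of such varieties and their invariant divisors
by fans, which is valid in every characteristic \cite[Chapter I]{KKMS}. The
proof below is the standard one, and the summands are those found by Thomsen.

\begin{theorem}[\cite{Thomsen}, \cite{Bogvad}]\label{thm-only-if}
Every smooth toric variety $X$ over $k$ has property \textup{(S)}.
\end{theorem}

\begin{proof}
Let $M$ be the character lattice of $T$. For each ray $\rho$ of the fan, let
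$v_\rho$ be its primitive generator and $D_\rho$ the corresponding divisor. Any
invertible sheaf is isomorphic to $\Oo_X(D)$ for some $D=\sum a_\rho D_\rho$.
Its sections over the affine chart $U_\sigma$ of a cone $\sigma$ have as a
basis the characters $\chi^m$ with $\langle m,v_\rho\rangle+a_\rho\geq 0$ for
all rays $\rho$ of $\sigma$.

Let $u$ run through a set of representatives of $M/pM$, and put
\[ E_u=\sum_\rho b_{u,\rho}D_\rho,\qquad
   b_{u,\rho}=\left\lfloor\frac{\langle u,v_\rho\rangle+a_\rho}{p}\right\rfloor. \]
For $m\in M$, we have $\langle u+pm,v_\rho\rangle+a_\rho\geq 0$ if and only if
$\langle m,v_\rho\rangle+b_{u,\rho}\geq 0$. As $k$ is perfect, it follows that
\[ \bigoplus_u\Oo_X(E_u)\longrightarrow F_*\Oo_X(D),\qquad
   (f_u)\longmapsto\sum_u\chi^uf_u^p \]
is a well-defined $\Oo_X$-linear map which is bijective on sections over every
$U_\sigma$. The sheaves $\Oo_X(E_u)$ are invertible because $X$ is smooth.
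\end{proof}

\section{Proof of the ``if'' direction}\label{sec-if}

\begin{theorem}\label{thm-if}
A connected projective $k$-scheme with property \textup{(S)} is a smooth toric
variety.
\end{theorem}

For the three lemmas below, $X$ may be any connected \emph{proper} $k$-scheme
with property (S). Since $F_*\Oo_X$ is locally free, $F$ is flat. By Kunz's
criterion \cite{Kunz}, a Noetherian local ring of characteristic $p$ with flat
Frobenius is regular (the remark closing this section reproves this). Hence $X$
is smooth and integral, and $H^0(X,\Oo_X)=k$.

We define the Cox ring by the usual device of a base point; compare
\cite[\S1.4.2]{ADHL} and \cite[\S2.1]{Vezier}. Fix $o\in X(k)$. For each
$\lambda\in\Pic X$, choose an invertible sheaf $L_\lambda$ of class $\lambda$
and a nonzero vector in its fiber at $o$, taking $\Oo_X$ and $1$ for
$\lambda=0$. The automorphisms of an invertible sheaf are scalars, so exactly
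one isomorphism $L_\lambda\otimes L_\mu\to L_{\lambda+\mu}$ respects the chosen
vectors. By this uniqueness, these isomorphisms make
\[ R=\bigoplus_{\lambda\in\Pic X}R_\lambda,\qquad R_\lambda=H^0(X,L_\lambda), \]
into a commutative and associative graded $k$-algebra, with $R_0=k$. A nonzero
homogeneous element of nonzero degree vanishes somewhere on $X$, so its product
with a homogeneous element is never a nonzero constant. Therefore
$\mm=\bigoplus_{\lambda\neq0}R_\lambda$ is an ideal.

Choose a set $B\subseteq\mm$ of homogeneous elements lifting a basis of the
$k$-vector space $\mm/\mm^2$. We do not assume that $B$ is finite. Our aim is
to show that $R$ is the polynomial ring on $B$.

\begin{lemma}\label{lem-gen}
The set $B$ generates $R$ as a $k$-algebra, and hence generates $\mm$ as an
ideal.
\end{lemma}

\begin{proof}
Suppose that $R_\lambda\not\subseteq k[B]$. Then $\lambda\neq0$, so $R_\lambda$
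is spanned by elements of $B$ and by products of two homogeneous elements of
$\mm$. One of these products lies outside $k[B]$. Write it as $g_1h$ with
$h\notin k[B]$, and repeat the argument with $\lambda_1=\deg h$. We obtain
nonzero homogeneous elements $g_1,g_2,\ldots$ of $\mm$ and a chain of nonzero
vector spaces
\[ R_\lambda\supseteq g_1R_{\lambda_1}\supseteq g_1g_2R_{\lambda_2}\supseteq\cdots. \]
Since $R_\lambda$ is finite-dimensional, some nonzero section lies in all of
them. Its divisor is at least $\divi g_1+\dots+\divi g_n$ for every $n$. This
is impossible, as each $\divi g_i$ is effective and nonzero.
\end{proof}

For an ideal $I$ and a power $q=p^s$, let $I^{[q]}$ be the ideal generated by
the $q$-th powers of the elements of $I$, or equivalently of any set of
generators of $I$. The next lemma is the only further use of (S). Its proof
adapts the computation in \cite[Lemma 4(1)]{Achinger}.

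\begin{lemma}\label{lem-colon}
Let $I\subseteq R$ be a homogeneous ideal and let $y\notin I$ be a homogeneous
element. If $c\in R$ and $cy^q\in I^{[q]}$, then $c\in\mm^{[q]}$.
\end{lemma}

\begin{proof}
We may assume that $c$ is homogeneous, of degree $\lambda$. Applying (S)
repeatedly, we get $F^s_*L_\lambda\simeq\bigoplus_jL_{\nu_j}$. The inclusion of
the $j$-th summand is adjoint to a map
$L_{\nu_j}^{\otimes q}=F^{s*}L_{\nu_j}\to L_\lambda$, so it has the form
$u\mapsto w_ju^q$ with $w_j\in R_{\lambda-q\nu_j}$. Tensor the decomposition
with $L_\mu$, use the projection formula, and take global sections. We find
that for every $\mu\in\Pic X$ the map
\begin{equation}\label{eq-basis}
 \bigoplus_jR_{\nu_j+\mu}\longrightarrow R_{\lambda+q\mu},\qquad
 (u_j)\longmapsto\sum_jw_ju_j^q
\end{equation}
is bijective.

Write $cy^q=\sum_lc_lz_l^q$, where the $z_l\in I$ are homogeneous and $c_l$ has
degree $\lambda+q(\deg y-\deg z_l)$. Using \eqref{eq-basis} for $\mu=0$ and for
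$\mu=\deg y-\deg z_l$, expand $c=\sum_jw_ju_j^q$ and $c_l=\sum_jw_ju_{jl}^q$.
Then
\[ \sum_jw_j(u_jy)^q=\sum_jw_j\Big(\sum_lu_{jl}z_l\Big)^q. \]
The injectivity of \eqref{eq-basis} for $\mu=\deg y$ gives
$u_jy=\sum_lu_{jl}z_l\in I$. Since $y\notin I$, the homogeneous element $u_j$
is not a nonzero constant. Thus every $u_j$ lies in $\mm$, and $c\in\mm^{[q]}$.
\end{proof}

The following lemma is where we use the argument of Lech and Kunz.

\begin{lemma}\label{lem-indep}
The elements of $B$ are algebraically independent over $k$.
\end{lemma}

\begin{proof}
Suppose that $f(x_1,\ldots,x_r)=0$ for distinct $x_1,\ldots,x_r\in B$ and a
nonzero polynomial $f$. Fix a power $q$ of $p$ larger than the total degree of
$f$. For $a\in\ZZ_{\geq0}^r$ put $x^a=x_1^{a_1}\cdots x_r^{a_r}$ and
\[ J(a)=(x_1^{a_1+1},\ldots,x_r^{a_r+1})
   +\big(z^q : z\in B\setminus\{x_1,\ldots,x_r\}\big). \]
Let $e_1,\ldots,e_r$ be the standard basis of $\ZZ^r$. We prove by descending
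induction that every $a\in\{0,\ldots,q-1\}^r$ satisfies
\begin{equation}\label{eq-cancel}
 cx_i\in J(a+e_i)\ \Longrightarrow\ c\in J(a)
 \qquad\text{for all $c\in R$ and all $i$.}
\end{equation}

First let $a=(q-1,\ldots,q-1)$, so that $J(a)=\mm^{[q]}$ by Lemma
\ref{lem-gen}. Let $I$ be the ideal generated by $x_i^2$ and
$B\setminus\{x_i\}$. Reducing modulo $\mm^2$ shows that $x_i\notin I$. If
$cx_i\in J(a+e_i)$, then multiplying by $x_i^{q-1}$ gives $cx_i^q\in I^{[q]}$,
so $c\in J(a)$ by Lemma \ref{lem-colon}.

Next suppose that \eqref{eq-cancel} holds for $a+e_j$, for some $j$, and let
$cx_i\in J(a+e_i)$. Then $(cx_j)x_i\in J(a+e_j+e_i)$, so $cx_j\in J(a+e_j)$ by
the inductive hypothesis. Express $cx_j$ in terms of the generators of
$J(a+e_j)$, and let $d$ be the coefficient of $x_j^{a_j+2}$. All the other
generators belong to $J(a+2e_j)$, so
\[ (c-dx_j^{a_j+1})\,x_j\in J(a+2e_j). \]
A second use of the inductive hypothesis gives
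$c-dx_j^{a_j+1}\in J(a+e_j)\subseteq J(a)$. Hence $c\in J(a)$, which proves
\eqref{eq-cancel}.

Now $1\notin J(0)$, because $J(0)\subseteq\mm$. Multiplying by one variable at
a time and using \eqref{eq-cancel}, we get $x^a\notin J(a)$ for all
$a\in\{0,\ldots,q-1\}^r$. On the other hand, let $a$ be the exponent of a term
of least total degree in $f$. The exponent $b$ of any other term has $b_i>a_i$
for some $i$, so $x^b\in J(a)$. The relation $f(x_1,\ldots,x_r)=0$ therefore
forces $x^a\in J(a)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-if}]
By Lemmas \ref{lem-gen} and \ref{lem-indep}, $R$ is the polynomial ring on $B$.
Let $\lambda$ be a very ample class. Then $R_\lambda$ has a basis of monomials
$x^{a_0},\ldots,x^{a_N}$ in finitely many elements $x_1,\ldots,x_r$ of $B$, and
we use this basis to embed $X$ in $\PP^N$. Let $T$ be the image of the
homomorphism
\[ \Gm^r\longrightarrow\Gm^{N+1}/\Gm\subseteq\PP^N,\qquad
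   t\longmapsto[t^{a_0}:\cdots:t^{a_N}]. \]
With its reduced structure, $T$ is a closed subtorus of $\Gm^{N+1}/\Gm$. A
homogeneous form $G$ vanishes on $X$ if and only if
$G(x^{a_0},\ldots,x^{a_N})=0$ in $R$. As the $x_i$ are algebraically
independent, this holds if and only if $G$ vanishes on $T$. So $X$ is the
closure of $T$ in $\PP^N$. In particular, $T$ is open and dense in $X$, and the
diagonal action of $T$ on $\PP^N$ preserves $X$. We already know that $X$ is
smooth, so it is a smooth toric variety.
\end{proof}

Together with Theorem \ref{thm-only-if}, this proves Theorem \ref{thm-main}.

\begin{remark}
The smoothness of $X$, for which we quoted Kunz, follows from the same
induction; this is essentially Kunz's own proof. Let $(A,\mm)$ be the local
ring of $X$ at a closed point, and let $B=\{x_1,\ldots,x_r\}$ be a minimal set
of generators of $\mm$. Flat base change commutes with colon ideals, so
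flatness of Frobenius gives $(I^{[q]}:y^q)=(I:y)^{[q]}\subseteq\mm^{[q]}$ for
every ideal $I\subseteq A$ and every $y\notin I$. With this in place of Lemma
\ref{lem-colon}, the proof of Lemma \ref{lem-indep} shows that $x^a\notin J(a)$
for all $a$. If $x^a$ has total degree $n$, then $J(a)$ contains $\mm^{n+1}$
and all other monomials of total degree $n$. Thus the monomials of total degree
$n$ are linearly independent in $\mm^n/\mm^{n+1}$ for every $n$, and $A$ is
regular.
\end{remark}

\section{Final remarks}\label{sec-end}

A projective embedding was used only to pass from the polynomial ring $R$ to a
torus action. Implications of this kind are well known: see
\cite[Corollary 2.10]{HuKeel}, \cite[Corollary 4.4]{BH} and \cite{KW}, and the
related work of \'Swi\k{e}cicka \cite{Swiecicka} on quotients by subtori. We
give a direct argument for smooth proper varieties in any characteristic. Since
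the lemmas of Section \ref{sec-if} were proved for proper $X$, it yields the
following extension.

\begin{theorem}\label{thm-proper}
A connected proper $k$-scheme $X$ is a smooth toric variety if and only if it
has property \textup{(S)}.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{thm-only-if}. Assume (S), so that $X$ is smooth
and integral and $R$ is the polynomial ring on $B$. Let $M$ be the group of
Laurent monomials in $B$ of degree $0\in\Pic X$. These are rational functions
on $X$, and clearing denominators shows that they are linearly independent.
Every rational function is a quotient of two elements of some $R_\lambda$.
Dividing both by a monomial of degree $\lambda$, we see that $k(X)$ is the
fraction field of $k[M]$. The group $M$ is free, being a subgroup of a free
abelian group, and its rank is the transcendence degree of $k(X)$. Hence
$T=\Spec k[M]$ is a torus which shares a dense open subset $V$ with $X$. Its
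group law defines a rational map $\alpha\colon T\times X\dashrightarrow X$.

We claim that $\alpha$ is defined at $(1,P)$ for every $P\in X(k)$. For a
nonzero homogeneous $g\in R$, let $X_g$ be the locus where $g$ does not vanish.
By \cite[Lemma II.5.14]{Hartshorne}, its ring of functions is
$R_{(g)}=\bigcup_ng^{-n}R_{n\deg g}$. The complement of an affine open
neighborhood of $P$ is the support of an effective divisor, so this
neighborhood has the form $X_g$. Some monomial $u$ occurring in $g$ does not
vanish at $P$. Then $W=X_{gu}$ is an affine neighborhood of $P$ with coordinate
ring $R_{(gu)}=R_{(u)}[(g/u)^{-1}]$, so $W$ is an open subset of
$\Spec R_{(u)}$. The algebra $R_{(u)}$ is spanned by elements of $M$, so the
action of $T$ on itself extends to $\Spec R_{(u)}$. This action maps a
neighborhood of $(1,P)$ in $T\times W$ into $W$, which proves the claim.

Since $X$ is proper, the locus where $\alpha$ is undefined has closed image in
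$T$. By the claim, $\alpha$ is therefore defined on $T_0\times X$ for some open
neighborhood $T_0$ of $1$. For $t\in T_0(k)$, the morphism
$(t',P)\mapsto\alpha(t,\alpha(t^{-1}t',P))$ represents $\alpha$ on
$tT_0\times X$. The sets $tT_0$ cover $T$, because $T$ is irreducible. So
$\alpha$ is a morphism, and it is an action because the axioms hold on dense
open subsets.

Finally, the birational map $T\dashrightarrow X$ is equivariant, so it is an
open immersion on every translate of $V$. Any two closed points of $T$ lie in a
common translate of $V$. Hence $T\to X$ is an open immersion, and $X$ is toric.
\end{proof}

\end{document}
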